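\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm,mathrsfs}
\usepackage[margin=3cm]{geometry}
\numberwithin{equation}{section}

\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}

\newcommand{\R}{\mathbb R}
\newcommand{\Rp}{\mathbb R^n_+}
\newcommand{\eps}{\varepsilon}
\newcommand{\be}{{\boldsymbol\varepsilon}}
\newcommand{\bd}{{\boldsymbol\delta}}
\newcommand{\bz}{{\boldsymbol 0}}
\newcommand{\Ca}{\mathscr C^{1,\alpha}}
\newcommand{\Cb}{\mathscr C^{2}_b}
\newcommand{\sX}{\mathscr X}
\newcommand{\sY}{\mathscr Y}
\newcommand{\sL}{\mathscr L}
\newcommand{\fU}{\mathfrak U}
\newcommand{\fV}{\mathfrak V}
\newcommand{\fG}{\mathfrak G}
\newcommand{\fF}{\mathfrak F}
\newcommand{\go}{g^{\mathrm o}}
\newcommand{\gi}{g^{\mathrm i}}
\newcommand{\ol}{\overline}

\title{A short proof of analyticity for the Dirichlet problem\\ in a domain with a small hole close to the boundary}
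\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Let $u_\be$ solve a Dirichlet problem for the Laplace equation in a domain of $\R^n$ with a hole of size $\eps_1\eps_2$, placed at distance of order $\eps_1$ from a flat part of the boundary. Bonnaillie-No\"el, Dalla Riva, Dambrine, and Musolino proved that $u_\be$ is described by real analytic maps of $\be=(\eps_1,\eps_2)$ and, in the plane, of two logarithmic quotients. We give a short proof of their theorems which uses no layer potentials. By reflection, the problem becomes one linear equation on the boundary of the hole, whose operator is the identity in the limit. Poisson's formula shows that this operator is analytic in the parameters, and a Neumann series concludes. The argument is the same in all dimensions and needs one geometric assumption fewer. For $n=2$ it gives more: the only logarithmic variable required is $1/\log\eps_2$, and $\be$ may tend to $(0,0)$ in any manner.
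\end{abstract}

\section{Introduction}

A small cavity in a conducting body perturbs the surrounding field on several scales, and formulas for this perturbation are basic to inverse problems and to shape optimization. Asymptotic analysis supplies such formulas to any finite order. It is a finer question whether the full expansion converges. For a hole which shrinks while it approaches a flat part of the boundary, convergence was established by Bonnaillie-No\"el, Dalla Riva, Dambrine, and Musolino \cite{BDDM18}. Our purpose is to give a short proof of their theorems.

The geometric setting is that of \cite{BDDM18}. Let $n\ge2$, $\alpha\in\,]0,1[$, and $\Rp\equiv\{x\in\R^n: x_n>0\}$. The unperturbed domain $\Omega$ satisfies
\begin{gather}
\Omega\subseteq\Rp\text{ is bounded, open, connected, and of class }\Ca,\tag{$A_1$}\label{A1}\\
\partial\Omega\text{ contains a neighborhood of $0$ in }\partial\Rp.\tag{$A_2$}\label{A2}
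\end{gather}
Fix a point $p\in\Rp$ and a bounded open connected set $\omega\subseteq\R^n$ of class $\Ca$ with $0\in\omega$. For $\be=(\eps_1,\eps_2)\in\R^2$ put
\[
\omega_\be\equiv\eps_1p+\eps_1\eps_2\,\omega,\qquad \Omega_\be\equiv\Omega\setminus\ol{\omega_\be}.
\]
Inequalities between pairs are read componentwise, and $]\be',\be''[$ is the corresponding open rectangle. If $\be>\bz$ is small, then $\ol{\omega_\be}\subseteq\Omega$.

The data are $\go\in\Ca(\partial\Omega)$ and $\gi\in\Ca(\partial\omega)$, and we assume that
\begin{equation}\tag{$A_3$}\label{A3}
\go\text{ is real analytic in a neighborhood of $0$ in }\partial\Rp .
\end{equation}
Whenever $\be>\bz$ and $\ol{\omega_\be}\subseteq\Omega$, let $u_\be\in\Ca(\ol{\Omega_\be})$ be the solution of
\begin{equation}\label{bvp}
\begin{cases}
\Delta u_\be=0&\text{in }\Omega_\be,\\
u_\be=\go&\text{on }\partial\Omega,\\
u_\be(\eps_1p+\eps_1\eps_2X)=\gi(X)&\text{for }X\in\partial\omega.
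\end{cases}
\end{equation}
Let $u_0\in\Ca(\ol\Omega)$ be the harmonic function with boundary values $\go$. We want to describe the map $\be\mapsto u_\be$ in two regimes: $\be\to\bz$, and $\eps_1\to0$ with $\eps_2$ fixed.

Throughout, $x^*\equiv(x_1,\dots,x_{n-1},-x_n)$ is the mirror image of $x$. We denote by $B_r$ the open ball of radius $r$ about $0$, and we set $B_r^+\equiv B_r\cap\Rp$.

\subsection{Explicit computation on a model problem}\label{model}

The planar result can be guessed from one function. Let $n=2$, and let us look for a harmonic function in $\R^2_+\setminus\ol{\omega_\be}$ which vanishes on $\partial\R^2_+$ and is close to $1$ on $\partial\omega_\be$. A point charge and its image give
\[
\frac1{\log\eps_2}\,\log\frac{|x-\eps_1p|}{|x^*-\eps_1p|}.
\]
At $x=\eps_1p+\eps_1\eps_2X$ this equals
\[
1+\frac1{\log\eps_2}\,\log\frac{|X|}{|p^*-p+\eps_2X^*|}.
\]
The charge and its image each produce a term $\log\eps_1$, and the two terms cancel. The remaining error is analytic in $\eps_2$ and $1/\log\eps_2$, and it vanishes when both are set to zero. We shall see that general data and the outer boundary do not change this picture.

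\subsection{Methodology: images and one correction}

Problems with small holes are classically treated by matched or compound asymptotic expansions; see Il'in \cite{Il92} and Maz'ya, Nazarov, and Plamenevskij \cite{MNP00}. Convergent expansions are the aim of the functional analytic approach of Lanza de Cristoforis \cite{La08}, which rests on boundary integral equations. Feppon and Ammari \cite{FA22} relate the two points of view for an interior hole.

The proof in \cite{BDDM18} follows the functional analytic approach. It develops a theory of layer potentials for the Green's function of the half space, and it introduces and characterizes the range of the single layer operator. It then applies the implicit function theorem to three different systems of integral equations. The sequel \cite{BDDM21} obtains a representation on the whole of $\Omega_\be$ for $n\ge3$.

Two works of Costabel, Dalla Riva, Dauge, and Musolino are close to ours. In \cite{CDDM17} they combine reflection with layer potentials for perforations of a plane sector. In \cite{CDDM24} they avoid layer potentials for self-similar perturbations of a conical point. There a cutoff ansatz leads to a $2\times2$ operator matrix, which is expanded in the eigenfunctions of the base of the cone and inverted by a Neumann series. That result is set in $H^1$, with zero boundary data and one small parameter. It is related to the regime where $\eps_2$ is fixed, and does not treat $\eps_2\to0$.

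Our argument has three steps.
\begin{itemize}
\item To a function $f$ on $\partial\omega$ we associate a harmonic function $z$ in $\Rp\setminus\ol{\omega_\be}$ which vanishes on $\partial\Rp$ and is nearly equal to $f$ on the boundary of the hole.
\item We subtract the harmonic function in $\Omega$ which has the same values as $z$ on $\partial\Omega$. This correction vanishes on the flat part of $\partial\Omega$, so it extends harmonically to a fixed ball about $0$.
\item The condition on the hole is now one linear equation for $f$. All the dependence on the parameters sits in explicit nonsingular kernels, and the limiting operator is the identity.
\end{itemize}
These ingredients are old. Correcting on one boundary after the other is the idea of the alternating method of Schwarz, of the method of reflections (see \cite{LLS21}), and of compound expansions. The added logarithm in the plane is standard \cite{Il92,MNP00,La08}. Images are already present in the Green's function of \cite{BDDM18}, and the extension of $u_0$ in Lemma \ref{ext} is obtained as it is there. What we add is an arrangement in which the limiting operator is the identity, so that no theory of integral equations is needed. No result of \cite{BDDM18} is used.

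\subsection{Main results}

From now on $\Omega'$ is an open subset of $\Omega$ with $0\notin\ol{\Omega'}$. Its closure may meet $\partial\Omega$. Theorem \ref{T3}, Corollary \ref{C2}, and Theorem \ref{T1} below contain Theorems 1.2, 1.3, and 1.4 of \cite{BDDM18}, in the numbering of the arXiv version. That paper also assumes that the closure of $\partial\Omega\cap\Rp$ is a $\Ca$ manifold with boundary; we do not. The bounds $\be'$ and $\eps'$ below can be taken as small as one wishes.

\subsubsection{The case $\be\to\bz$ in dimension $n\ge3$}

\begin{thm}\label{T3}
Let $n\ge3$. There exist $\be'>\bz$ and a real analytic map $\fU:\,]-\be',\be'[\,\to\Ca(\ol{\Omega'})$ such that $\ol{\omega_\be}\cap\ol{\Omega'}=\emptyset$ for all $\be\in\,]-\be',\be'[$ and, on $\ol{\Omega'}$,
\[
\fU[\bz]=u_0,\qquad u_\be=\fU[\be]\quad\forall\be\in\,]\bz,\be'[\,.
\]
\end{thm}

\subsubsection{The case $\be\to\bz$ in dimension $n=2$}

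\begin{thm}\label{T2}
Let $n=2$. There exist $\be'\in\,]\bz,(1,1)[$, $\delta'>0$, and a real analytic map
\[
\fU:\,]-\be',\be'[\,\times\,]-\delta',\delta'[\,\to\Ca(\ol{\Omega'})
\]
such that $\ol{\omega_\be}\cap\ol{\Omega'}=\emptyset$ for all $\be\in\,]-\be',\be'[$ and, on $\ol{\Omega'}$,
\[
\fU[\bz,0]=u_0,\qquad u_\be=\fU\Big[\be,\frac1{\log\eps_2}\Big]\quad\forall\be\in\,]\bz,\be'[\,.
\]
\end{thm}

In \cite{BDDM18} the planar result is expressed through the two quotients
\[
\bd(\be)\equiv\Big(\frac1{\log(\eps_1\eps_2)},\frac{\log\eps_1}{\log(\eps_1\eps_2)}\Big),
\]
along curves on which the second has a limit $\lambda\in[0,1[$. That statement follows from Theorem \ref{T2} by a substitution.

\begin{cor}\label{C2}
Let $n=2$ and $\lambda\in[0,1[$, and let $\be'$ be as in Theorem \ref{T2}. There exist an open neighborhood $\mathcal V$ of $(0,\lambda)$ in $\R^2$ and a real analytic map $\widehat\fU:\,]-\be',\be'[\,\times\mathcal V\to\Ca(\ol{\Omega'})$ such that, on $\ol{\Omega'}$,
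\[
\widehat\fU[\bz,(0,\lambda)]=u_0,\qquad u_\be=\widehat\fU[\be,\bd(\be)]\quad\text{whenever }(\be,\bd(\be))\in\,]\bz,\be'[\,\times\mathcal V.
\]
In particular, the last equality holds for small $\eta>0$ along every curve $\eta\mapsto\be(\eta)>\bz$ such that $\be(\eta)\to\bz$ and $\bd(\be(\eta))\to(0,\lambda)$ as $\eta\to0^+$.
\end{cor}

\subsubsection{The case $\eps_1\to0$ with $\eps_2$ fixed}

After rescaling $\omega$ we may take $\eps_2=1$. The hole then lies in $\Omega$ for small $\eps_1>0$ exactly when
\begin{equation}\label{fit}
p+\ol\omega\subseteq\Rp .
\end{equation}
This is part of the standing normalization of \cite{BDDM18}, where the next theorem is stated for $n=2$.

\begin{thm}\label{T1}
Let $n\ge2$ and assume \eqref{fit}. There exist $\eps'>0$ and a real analytic map $\fU:\,]-\eps',\eps'[\,\to\Ca(\ol{\Omega'})$ such that $\ol{\omega_{(\eps_1,1)}}\cap\ol{\Omega'}=\emptyset$ for $|\eps_1|<\eps'$ and, on $\ol{\Omega'}$,
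\[
\fU[0]=u_0,\qquad u_{(\eps_1,1)}=\fU[\eps_1]\quad\forall\eps_1\in\,]0,\eps'[\,.
\]
\end{thm}

\subsection{Structure of the paper}

Section \ref{prel} recalls the classical tools. Section \ref{red} reduces \eqref{bvp} to the construction of two families of operators. These are written down in Section \ref{small} for $\be\to\bz$ and in Section \ref{fixed} for $\eps_2=1$, which completes the proofs of the results above. Section \ref{micro} is a complement on the solution near the hole, the energy, and the flux. Section \ref{concl} contains closing remarks.

\section{Preliminaries on harmonic functions}\label{prel}

We put $\sX\equiv\Ca(\partial\omega)$ and $\sY\equiv\Ca(\ol\Omega)$. The symbol $\sL$ denotes spaces of bounded linear operators, and $s_n$ is the area of $\partial B_1$. A map with values in a Banach space is real analytic if it is locally the sum of a power series which converges absolutely in norm. Products of analytic operator-valued maps are analytic. By the Neumann series, so is the inverse of such a map near a point where it equals the identity $I$.

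\subsection{Interior and exterior Dirichlet problems}

Let $D$ be a bounded open set of class $\Ca$. Every $f\in\Ca(\partial D)$ is the trace of a harmonic function in $\Ca(\ol D)$, which depends linearly and continuously on $f$ \cite[Lem.~6.38, Thms.~8.33 and 8.34]{GT83}. By the maximum principle it is the only solution continuous on $\ol D$. For $\varphi\in\sY$, we let $P\varphi$ be the harmonic function in $\Omega$ which equals $\varphi$ on $\partial\Omega$. Thus $P\in\sL(\sY)$.

A Kelvin transform centered at a point of $D$ gives the exterior counterpart (see \cite[Ch.~4]{ABR01}). There is a unique continuous function $E_Df$ on $\R^n\setminus D$ which is harmonic outside $\ol D$, equals $f$ on $\partial D$, and is bounded if $n=2$ or tends to $0$ at infinity if $n\ge3$. It satisfies $|E_Df|\le\max|f|$ and has a limit $E_Df(\infty)$. Moreover, $E_D$ is bounded from $\Ca(\partial D)$ to $\Ca(\ol{B_R}\setminus D)$ whenever $\ol D\subseteq B_R$.

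Fix such an $R$. For $t\in\R$ and $|x|>|t|R$ define
\begin{equation}\label{Q}
Q_D(t,x)f\equiv\frac{t^{n-2}}{s_nR}\int_{\partial B_R}\frac{|x|^2-t^2R^2}{|x-ty|^n}\,E_Df(y)\,d\sigma_y ,
\end{equation}
where $t^0=1$. Then
\begin{equation}\label{Qprop}
Q_D(t,x)f=E_Df(x/t)\quad\text{if }t>0,\qquad\qquad Q_D(0,x)f=E_Df(\infty).
\end{equation}
The first equality is Poisson's formula for the exterior of $B_R$ \cite[Ch.~4]{ABR01}, written at the point $x/t$. The second follows by letting $t\to0^+$. Note that the kernel in \eqref{Q} is real analytic across $t=0$ as long as $x\ne0$.

\subsection{Operators with real analytic kernels}

For an open set $N$, let $\Cb(N)$ be the Banach space of functions on $N$ which are continuous and bounded together with their derivatives up to order two.

\begin{lem}\label{ker}
Let $K\subseteq\R^n$ be compact and let $\Sigma\subseteq\R^n$ be a sphere. Let $k(\tau,x,y)$ be real analytic in a neighborhood of $\{0\}\times K\times\Sigma$ in $\R^d\times\R^n\times\R^n$. Then, for some open set $N\supseteq K$, the operator
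\[
v\mapsto\int_\Sigma k(\tau,\cdot,y)\,v(y)\,d\sigma_y
\]
is a real analytic function of $\tau$ near $0$ with values in $\sL(L^\infty(\Sigma),\Cb(N))$. If $k$ does not depend on $y$, then $\tau\mapsto k(\tau,\cdot)\in\Cb(N)$ is real analytic near $0$.
\end{lem}

\begin{proof}
The function $k$ has a bounded holomorphic extension to a complex neighborhood of the compact set $\{0\}\times K\times\Sigma$. By Cauchy's inequalities there are $C,\rho>0$ and an open set $N\supseteq K$ such that, for small $\tau$,
\[
k(\tau,x,y)=\sum_{\beta\in\mathbb N^d}k_\beta(x,y)\,\tau^\beta,\qquad \sup_{y\in\Sigma}\|k_\beta(\cdot,y)\|_{\Cb(N)}\le C\rho^{-|\beta|}.
\]
Hence both series in question converge absolutely in norm for $\max_j|\tau_j|<\rho$.
\end{proof}

Multiplication by a smooth function with compact support in $N$ is bounded from $\Cb(N)$ to $\Cb(\R^n)$, and $\Cb(\R^n)$ restricts continuously to all our $\Ca$ spaces. So the lemma with $K=\partial\omega$ gives analyticity with target $\sX$. If $\chi$ is a smooth cutoff, the lemma with $K=\operatorname{supp}\chi$ gives, after multiplication by $\chi$, analyticity with target $\sY$.

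\subsection{Reflection near the origin}

\begin{lem}\label{ext}
If $r>0$ is small, then $\Omega\cap B_{2r}=B_{2r}^+$, $\ol{\Omega'}\cap B_r=\emptyset$, and $u_0$ coincides in $B^+_{2r}$ with a function $U_0$ which is harmonic in $B_{2r}$.
\end{lem}

\begin{proof}
The first two claims follow from \eqref{A1}, \eqref{A2}, and $0\notin\ol{\Omega'}$. By \eqref{A3} and the Cauchy--Kovalevskaya theorem, there is a harmonic function $h$ near $0$ with $h=\go$ and $\partial_{x_n}h=0$ on $\partial\Rp$. By the Schwarz reflection principle, the odd extension of $u_0-h$ is harmonic near $0$. Adding $h$ to it gives $U_0$.
\end{proof}

We fix such an $r$. For $\varphi\in\sY$ and $x\in B_r$ put
\begin{equation}\label{H}
H\varphi(x)\equiv\frac1{s_nr}\int_{\partial B_r}\frac{r^2-|x|^2}{|x-y|^n}\,(P\varphi)^{\rm odd}(y)\,d\sigma_y ,
\end{equation}
where $(P\varphi)^{\rm odd}(y)$ is $P\varphi(y)$ for $y_n>0$ and $-P\varphi(y^*)$ for $y_n<0$. The reflection principle and Poisson's formula for $B_r$ show that
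\begin{equation}\label{HP}
H\varphi=P\varphi\ \text{ in }B_r^+\qquad\text{if }\varphi=0\text{ on }\partial\Omega\cap\partial\Rp .
\end{equation}
We also fix a smooth function $\chi$, with compact support in $\R^n\setminus\{0\}$, which equals $1$ on $\ol\Omega\setminus B_r$.

\section{Reduction to one equation on the hole}\label{red}

We treat the two regimes together by means of a parameter $\tau$ which varies near $0$.
\begin{itemize}
\item In the \emph{first regime}, $\tau=(\eps_1,\eps_2,\delta)\in\R^3$. We call $\tau$ \emph{admissible} if $\eps_1>0$, $0<\eps_2<1$, and $\delta=1/\log\eps_2$.
\item In the \emph{second regime}, $\eps_2=1$, condition \eqref{fit} holds, and $\tau=\eps_1\in\R$. We call $\tau$ \emph{admissible} if $\eps_1>0$.
\end{itemize}
In both regimes,
\[
\psi_\tau(X)\equiv\eps_1p+\eps_1\eps_2X
\]
is a polynomial in $(\tau,X)$, and $\psi_0=0$. For small admissible $\tau$ we have $\ol{\omega_\be}=\psi_\tau(\ol\omega)\subseteq B_r^+$. Below, ``small'' always refers to a neighborhood of $0$ which does not depend on $f$.

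\begin{prop}\label{main}
Let $A[\tau]\in\sL(\sX)$ and $W[\tau]\in\sL(\sX,\sY)$ be real analytic near $\tau=0$, with $A[0]=I$ and $W[0]=0$. Assume that for every small admissible $\tau$ and every $f\in\sX$ there is a continuous function $z$ on $\ol{\Rp}\setminus\omega_\be$ such that
\begin{equation}\label{z}
\begin{cases}
\Delta z=0&\text{in }\Rp\setminus\ol{\omega_\be},\\
z=0&\text{on }\partial\Rp,\\
z\circ\psi_\tau=A[\tau]f&\text{on }\partial\omega,\\
\chi z=W[\tau]f&\text{on }\ol{\Omega_\be}.
\end{cases}
\end{equation}
Then there is a real analytic map $\fU$ from a neighborhood of $0$ to $\sY$ such that $\fU[0]=u_0$ and $\fU[\tau]=u_\be$ on $\ol\Omega\setminus B_r$ for all small admissible $\tau$.
\end{prop}

\begin{proof}
By \eqref{H} and Lemma \ref{ker}, the operator $\varphi\mapsto(H\varphi)\circ\psi_\tau$ is analytic in $\tau$ with values in $\sL(\sY,\sX)$. By the same lemma, $\tau\mapsto U_0\circ\psi_\tau\in\sX$ is analytic. Hence
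\[
M[\tau]f\equiv A[\tau]f-(HW[\tau]f)\circ\psi_\tau
\]
defines an analytic map into $\sL(\sX)$, with $M[0]=I$. It follows that
\begin{equation}\label{sol}
f_\tau\equiv M[\tau]^{-1}\big(\gi-U_0\circ\psi_\tau\big),\qquad
\fU[\tau]\equiv u_0+(I-P)W[\tau]f_\tau
\end{equation}
are analytic near $0$, and that $\fU[0]=u_0$.

Now let $\tau$ be small and admissible, and let $z$ correspond to $f=f_\tau$. We claim that
\begin{equation}\label{rep}
u_\be=u_0+z-PW[\tau]f_\tau\qquad\text{on }\ol{\Omega_\be}.
\end{equation}
The right-hand side is harmonic in $\Omega_\be$ and continuous up to the boundary, so it suffices to check its boundary values.

At each point of $\partial\Omega$ we have $\chi=1$ or $x_n=0$. In either case $z=\chi z=W[\tau]f_\tau$ there. So the right-hand side equals $\go$ on $\partial\Omega$.

Moreover, $W[\tau]f_\tau$ vanishes on $\partial\Omega\cap\partial\Rp$, and \eqref{HP} applies. Thus, on $\partial\omega$, the right-hand side composed with $\psi_\tau$ equals $U_0\circ\psi_\tau+M[\tau]f_\tau=\gi$. This proves \eqref{rep}.

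Finally, $\chi=1$ on $\ol\Omega\setminus B_r$, so there \eqref{rep} reads $u_\be=\fU[\tau]$.
\end{proof}

\section{Asymptotic behavior of $u_\be$ for $\be$ close to $\bz$}\label{small}

We work in the first regime, in any dimension $n\ge2$. We write $E\equiv E_\omega$, $Q\equiv Q_\omega$, and
\[
\ell(f)\equiv Ef(\infty).
\]
This is a bounded linear functional on $\sX$, and $\ell=0$ if $n\ge3$.

\subsection{Defining the operators $A$ and $W$}

Let $\tau$ be small and admissible, and let $f\in\sX$. Guided by Subsection \ref{model}, we set
\[
F(x)\equiv Ef\Big(\frac{x-\eps_1p}{\eps_1\eps_2}\Big)+\delta\,\ell(f)\log\frac{|x-\eps_1p|}{\eps_1},
\qquad z(x)\equiv F(x)-F(x^*).
\]
The logarithmic term is present only for $n=2$, and its pole lies in $\omega_\be$. So $F$ is continuous on $\R^n\setminus\omega_\be$ and harmonic outside $\ol{\omega_\be}$. Therefore $z$ is continuous on $\ol{\Rp}\setminus\omega_\be$ and satisfies the first two conditions in \eqref{z}.

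Away from the origin, \eqref{Qprop} shows that $\chi z=W[\tau]f$, where
\begin{equation}\label{W}
W[\tau]f(x)\equiv\chi(x)\Big(Q(\eps_1\eps_2,x-\eps_1p)f-Q(\eps_1\eps_2,x^*-\eps_1p)f
+\delta\,\ell(f)\log\frac{|x-\eps_1p|}{|x^*-\eps_1p|}\Big).
\end{equation}

Near the hole, let $x=\psi_\tau(X)$, with $X$ in a fixed bounded subset of $\R^n\setminus\omega$. Then
\[
x-\eps_1p=\eps_1\eps_2X,\qquad x^*-\eps_1p=\eps_1q,\qquad\text{where }q\equiv p^*-p+\eps_2X^*.
\]
Since $\delta\log\eps_2=1$, we find
\[
F(x)=Ef(X)+\ell(f)+\delta\,\ell(f)\log|X|,\qquad F(x^*)=Q(\eps_2,q)f+\delta\,\ell(f)\log|q|,
\]
and so
\begin{equation}\label{A}
z(\psi_\tau(X))=Ef(X)+\big(\ell(f)-Q(\eps_2,q)f\big)+\delta\,\ell(f)\log\frac{|X|}{|q|}.
\end{equation}
For $X\in\partial\omega$ we define $A[\tau]f(X)$ as the right-hand side of \eqref{A}. Its first term is then $f(X)$. All of \eqref{z} now holds.

\subsection{Real analyticity and macroscopic behavior}

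Formulas \eqref{W} and \eqref{A} make sense for all small $\tau\in\R^3$, admissible or not. Indeed, at $\tau=0$ the vectors $x-\eps_1p$, $x^*-\eps_1p$, and $q$ become $x$, $x^*$, and $p^*-p$. None of these vanishes for $x\in\operatorname{supp}\chi$, and $X\neq0$ on $\partial\omega$. By \eqref{Q} and Lemma \ref{ker}, $W$ and $A$ are therefore analytic near $0$. Since $Q(0,\cdot)f=\ell(f)$, we have
\[
W[0]=0,\qquad A[0]=I.
\]

\begin{proof}[Proof of Theorems \ref{T3} and \ref{T2}]
We apply Proposition \ref{main} and compose $\fU$ with the restriction from $\sY$ to $\Ca(\ol{\Omega'})$, recalling that $\ol{\Omega'}\subseteq\ol\Omega\setminus B_r$. Choose a box $]-\be',\be'[\,\times\,]-\delta',\delta'[$ on which the conclusions of the proposition hold. Then shrink $\be'$ so that $\be'<(1,1)$, so that $|1/\log\eps_2|<\delta'$ for $0<\eps_2<\eps_2'$, and so that $\ol{\omega_\be}\subseteq B_r$ for $\be\in\,]-\be',\be'[$. This gives Theorem \ref{T2}.

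If $n\ge3$, then $\ell=0$. Thus $A$ and $W$ do not depend on $\delta$, and by \eqref{sol} neither does $\fU$. This gives Theorem \ref{T3}.
\end{proof}

\begin{proof}[Proof of Corollary \ref{C2}]
If $(\delta_1,\delta_2)=\bd(\be)$, then $\delta_1/(1-\delta_2)=1/\log\eps_2$. So it suffices to take
\[
\mathcal V\equiv\{(\delta_1,\delta_2):|\delta_1|<\delta'(1-\delta_2)\},\qquad
\widehat\fU[\be,(\delta_1,\delta_2)]\equiv\fU\Big[\be,\frac{\delta_1}{1-\delta_2}\Big].
\]
The set $\mathcal V$ is open and contains $(0,\lambda)$ for every $\lambda<1$.
\end{proof}

\section{Asymptotic behavior of $u_\be$ for $\eps_1$ close to $0$ and $\eps_2=1$}\label{fixed}

In the second regime the hole and its image shrink at the same rate as their distance, so we treat them as a single set. By \eqref{fit},
\[
D\equiv(p+\omega)\cup(p+\omega)^*
\]
is a bounded open set of class $\Ca$. For $f\in\sX$ define $\tilde f\in\Ca(\partial D)$ by
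\[
\tilde f(p+X)\equiv f(X),\qquad\tilde f\big((p+X)^*\big)\equiv-f(X),\qquad X\in\partial\omega .
\]
By uniqueness, $E_D\tilde f$ is odd in $x_n$. Hence it vanishes on $\partial\Rp$ and at infinity.

\begin{proof}[Proof of Theorem \ref{T1}]
By \eqref{Qprop}, conditions \eqref{z} hold for small $\eps_1>0$ with
\[
z(x)\equiv E_D\tilde f(x/\eps_1),\qquad A[\eps_1]\equiv I,\qquad W[\eps_1]f(x)\equiv\chi(x)\,Q_D(\eps_1,x)\tilde f .
\]
By Lemma \ref{ker}, $W$ is analytic near $0$, and $W[0]f=\chi\,E_D\tilde f(\infty)=0$. We apply Proposition \ref{main}, restrict to $\ol{\Omega'}$, and take $\eps'$ so small that $\ol{\omega_{(\eps_1,1)}}\subseteq B_r$ for $|\eps_1|<\eps'$.
\end{proof}

\section{Microscopic behavior, energy integral, and total flux}\label{micro}

The paper \cite{BDDM18} also describes the solution near the hole, its energy, and its flux. These too can be read off from \eqref{rep}. By \eqref{sol} we have $f_0=\gi-\go(0)$. We define a limiting profile $v$ on a set $\mathcal O$ by
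\[
\begin{array}{lll}
v\equiv\go(0)+E_\omega f_0,&\mathcal O\equiv\R^n\setminus\ol\omega&\text{in the first regime},\\[3pt]
v\equiv\go(0)+E_D\tilde f_0(p+\cdot),&\mathcal O\equiv(\Rp-p)\setminus\ol\omega&\text{in the second regime}.
\end{array}
\]
Thus $v$ is the function $v_0$ of \cite{BDDM18} in the first case, and a translate of the function $w_*$ of \cite{BDDM18} in the second. For $n\ge3$, none of the maps below depends on $\delta$.

\begin{thm}\label{V}
Let $\omega'$ be a bounded open subset of $\mathcal O$. There is a real analytic map $\fV$ from a neighborhood of $\tau=0$ to $\Ca(\ol{\omega'})$ such that, on $\ol{\omega'}$, we have $\fV[0]=v$ and $u_\be\circ\psi_\tau=\fV[\tau]$ for all small admissible $\tau$.
\end{thm}

\begin{proof}
For small admissible $\tau$, \eqref{rep} and \eqref{HP} give
\[
u_\be\circ\psi_\tau=U_0\circ\psi_\tau+z\circ\psi_\tau-(HW[\tau]f_\tau)\circ\psi_\tau\qquad\text{on }\ol{\omega'}.
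\]
Here $z\circ\psi_\tau$ is given by \eqref{A} with $f=f_\tau$ in the first regime, and by $E_D\tilde f_\tau(p+\cdot)$ in the second. With these substitutions the right-hand side defines $\fV[\tau]$ for all small $\tau$. It is analytic by Lemma \ref{ker} with $K=\ol{\omega'}$ and by the boundedness of $E_\omega$ and $E_D$. At $\tau=0$ it reduces to $v$.
\end{proof}

Let $\nu$ denote the outward unit normal to $\omega$, $\omega_\be$, or $\Omega$, as appropriate.

\begin{thm}
There are real analytic functions $\fG$ and $\fF$ near $\tau=0$ such that, for all small admissible $\tau$,
\[
\int_{\Omega_\be}|\nabla u_\be|^2dx=\int_\Omega|\nabla u_0|^2dx+(\eps_1\eps_2)^{n-2}\fG[\tau],\qquad
\int_{\partial\Omega}\partial_\nu u_\be\,d\sigma=(\eps_1\eps_2)^{n-2}\fF[\tau].
\]
Moreover, $\fG[0]=\int_{\mathcal O}|\nabla v|^2dX$ and $\fF[0]=\int_{\partial\omega}\partial_\nu v\,d\sigma$. In the first regime with $n=2$, we have $\fF[0]=0$.
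\end{thm}

\begin{proof}
Since $u_\be-u_0$ vanishes on $\partial\Omega$, Green's formula in $\Omega_\be$ and in $\omega_\be$ gives
\[
\int_{\Omega_\be}|\nabla u_\be|^2dx-\int_\Omega|\nabla u_0|^2dx
=-\int_{\partial\omega_\be}\big((u_\be-u_0)\,\partial_\nu(u_\be+u_0)+u_0\,\partial_\nu u_0\big)\,d\sigma .
\]
The fluxes of $u_\be$ through $\partial\Omega$ and $\partial\omega_\be$ are equal. Apply Theorem \ref{V} to a thin exterior collar $\omega'$ of $\partial\omega$, and put $V_\tau\equiv U_0\circ\psi_\tau$. After rescaling, the two identities in the statement hold with the analytic functions
\[
\fG[\tau]\equiv-\int_{\partial\omega}\big((\fV[\tau]-V_\tau)\,\partial_\nu(\fV[\tau]+V_\tau)+V_\tau\,\partial_\nu V_\tau\big)\,d\sigma,\qquad
\fF[\tau]\equiv\int_{\partial\omega}\partial_\nu\fV[\tau]\,d\sigma .
\]
At $\tau=0$ we have $V_0=\go(0)$ and $\fV[0]=v$, so $\fG[0]=-\int_{\partial\omega}(v-\go(0))\,\partial_\nu v\,d\sigma$. By Green's formula in $\mathcal O$, this is $\int_{\mathcal O}|\nabla v|^2dX$. Indeed, $v-\go(0)$ vanishes on $\partial\mathcal O\setminus\partial\omega$, it is $O(|X|^{2-n})$ at infinity, and its gradient is $O(|X|^{1-n})$ for $n\ge3$ and $O(|X|^{-2})$ for $n=2$. The last bound also gives $\fF[0]=0$ in the first regime with $n=2$.
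\end{proof}

\section{Conclusions}\label{concl}

In every dimension and in both regimes, the solution away from the hole is given by formula \eqref{sol}. Only the half-space function $z$ changes from one regime to the other. The formula is constructive: the Taylor coefficients of $\fU$ are obtained by expanding the kernels \eqref{Q} and \eqref{H} in the Neumann series of $M[\tau]^{-1}$, and each term requires only Dirichlet problems on fixed domains.

In the plane, the two quotients of \cite{BDDM18} enter only through $1/\log\eps_2$, exactly as for the half plane. In particular, the map $\widehat\fU$ of Corollary \ref{C2} can be chosen independently of $\lambda$, and Theorem \ref{T2} also covers the case $\lambda=1$ and curves along which $\log\eps_1/\log(\eps_1\eps_2)$ has no limit.

\end{document}
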